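\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Surface energy of the gapless XXZ chain with arbitrary spin\\ and real or complex boundary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Cao, Yang, Shi and Wang obtained the surface energy of the gapless spin-$\frac12$ XXZ chain with real boundary fields from a string hypothesis and an extrapolation. We prove a formula for the integrable chain of every spin $s$, with independent non-diagonal fields at the two ends. It holds for anisotropy $0<\gamma\le\pi/(2s+1)$, and in the whole gapless regime when $s=\frac12$. The formula extends to complex fields, where it describes the smallest real part of the spectrum. For $s=\frac12$ we prove this in the sense of local $L^1$ convergence on the full space of six complex field components. The proof establishes the formula at reflection positive points and carries it to other fields by a minimum principle. No pattern of roots or zeros is assumed.
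\end{abstract}

\section{Introduction}

Open integrable spin chains are among the few interacting systems in which the effect of a boundary can be computed exactly. The first quantity of interest is the surface energy, the term of order one in the ground state energy of a chain of $N$ sites. For the spin-$\frac12$ XXZ chain with longitudinal fields it follows from the Bethe ansatz \cite{ABBBQ,HQB}. Transverse fields preserve integrability \cite{Sk,dVGR,GZ}, but the Bethe equations then acquire an inhomogeneous term \cite{CYSW}, and their roots are hard to control.

The surface energy with transverse fields was first computed under a constraint on the fields \cite{AN} and at roots of unity \cite{MNS}. Li et al.\ \cite{Li} reached general real fields by extrapolating from special anisotropies. The quantum transfer matrix \cite{PR} and the zeros of the transfer matrix \cite{Qiao} later gave other derivations, and there are extensions to the gapped and XYZ chains \cite{Sun,Xin}. For higher spin there are results for special or constrained boundaries \cite{Doikou,ANS,Murgan} and for the isotropic spin-1 chain with general boundaries \cite{Dong}. Complex longitudinal fields were studied for the isotropic spin-$\frac12$ chain in \cite{KPA}. These calculations, like the inversion relation method \cite{BZ}, assume where certain roots or zeros lie. We know of no formula in the literature for arbitrary spin with unconstrained fields, or for general complex fields.

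Here we obtain and prove such formulas. There are three ingredients. First, an inversion relation with a norm estimate of its remainder bounds every eigenvalue from below, for all complex fields. Second, reflection positivity shows that the bound is asymptotically attained when the two ends are mirror images. Third, the difference between the energy and the bound is plurisuperharmonic in the fields, so if it tends to zero at one point, it does so on a whole domain. This last step replaces the extrapolation of \cite{Li}, and it proves that the two ends decouple.

Section 2 contains the model, the theorem and the functional relations. Section 3 proves the lower bound and treats mirror-symmetric ends. General fields are reached in Section 4. Section 5 covers $s=\frac12$ with $\gamma>\pi/2$, and Section 6 lists what remains open.

\section{The model and its fusion relations}

Put $k=2s$ and $M=\{-\frac{k-1}2,-\frac{k-3}2,\dots,\frac{k-1}2\}$. The crossing parameter is $\eta=i\gamma$, and we assume
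\begin{equation}\label{range}
0<\gamma\le\frac{\pi}{k+1},\qquad\text{or}\qquad k=1,\quad 0<\gamma<\pi .
\end{equation}
Let $S^z,S^\pm$ be the real spin-$s$ matrices of the quantum $su(2)$ algebra with deformation parameter $e^{i\gamma}$. The basic matrices are
\begin{gather*}
L(u)=\begin{pmatrix}\sin(\gamma(\frac12+S^z)-u)&\sin\gamma\,S^-\\ \sin\gamma\,S^+&\sin(\gamma(\frac12-S^z)-u)\end{pmatrix},\\
\sK(u;h)=\cos u-\frac{\sin u}{\sin\gamma}\big[h^z\sigma^z+\cos u\,(h^x\sigma^x+h^y\sigma^y)\big],\qquad h\in\mathbb C^3 .
\end{gather*}
We write $\sR(u)$ for the six-vertex matrix, which is $L(u)$ at $s=\frac12$. With $u_i=u+(\frac{j+1}2-i)\gamma$, the fused matrices are
\begin{gather}
R^{(j)}(u)=L_1(u_1)\cdots L_j(u_j),\nonumber\\
K^{(j)}(u;h)=\frac{\prod_{l=1}^{j}\big[\sR_{1l}(u_1+u_l)\cdots \sR_{l-1,l}(u_{l-1}+u_l)\,\sK_l(u_l;h)\big]}{\prod_{i<l}\sin(\gamma-u_i-u_l)},\label{fusedK}
\end{gather}
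restricted to the symmetric subspace $V_j\subset(\mathbb C^2)^{\otimes j}$. The index $l$ increases from left to right. These matrices satisfy the Yang--Baxter and reflection equations \cite{KRS,MNR,MN}.

We use the standard properties of the bulk matrices \cite{KRS,KR}. For $j\gamma<\pi$ there is a weight basis of $V_j$, which we declare orthonormal, in which $R^{(j)}(u)$ is symmetric, and real for real $u$. Moreover
\begin{equation}\label{Rprop}
R^{(j)}(u)R^{(j)}(-u)=r_j(u)r_j(-u),\qquad
R^{(j)}_{0n}(\gamma-u)=(-1)^j\,\cC_nR^{(j)}_{0n}(u)^{t_0}\cC_n^{-1}.
\end{equation}
Here $r_j(u)=\prod_{i=1}^j\sin((s+\frac12)\gamma-u_i)$, and $\cC$ is antidiagonal with alternating entries $\pm1$. We have $R^{(k+1)}(\gamma/2)=0$. For $j=k$ we drop the superscript. Then $R$ commutes with the permutation $P$, and $\check R=PR$ satisfies $\check R(0)=r_k(0)>0$. We set
\[
\rho(u)=r_k(u)r_k(-u)=\prod_{l=1}^k\sin(l\gamma-u)\sin(l\gamma+u).
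\]

The matrix $K(0;h)$ is a scalar, and the Hamiltonian is
\begin{equation}\label{H}
H_N=-\sin\gamma\,\frac{d}{du}\left[\frac{K_1(u;h_-)}{K(0;h_-)}+2\sum_{n=1}^{N-1}\frac{\check R_{n,n+1}(u)}{r_k(0)}+\frac{K_N(u;h_+)}{K(0;h_+)}\right]_{u=0}.
\end{equation}
For $s=\frac12$ this is the Hamiltonian of \cite{Li} plus a constant:
\[
H_N=\sum_{n=1}^{N-1}\big[\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\cos\gamma\,(\sigma^z_n\sigma^z_{n+1}+1)\big]+h_-\cdot\vec\sigma_1+h_+\cdot\vec\sigma_N .
\]
For $s=1$ it is the Zamolodchikov--Fateev chain with the boundary terms written out in \cite{FNR}. Let $E_N$ be the smallest real part of an eigenvalue of $H_N$. For real fields $H_N$ is Hermitian and $E_N$ is the ground state energy.

\paragraph{The result.}
To a field $h$ we attach two numbers $a,b$, possibly equal to $i\infty$, by
\[
q(u;h):=\sK(u;h)\sK(-u;h)=\Big(1-\frac{\sin^2u}{\sin^2a}\Big)\Big(1-\frac{\sin^2u}{\sin^2b}\Big).
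\]
A compatible parametrization is
\begin{equation}\label{param}
h^x\pm ih^y=\frac{e^{\pm i\varphi}\sin\gamma}{\sin a\sin b},\qquad h^z=i\sin\gamma\cot a\cot b .
\end{equation}
We always omit the set $\sin a\sin b=0$, which disconnects no domain. Real fields with a non-zero transverse part have $a\in(0,\pi)$, $b\in\frac\pi2+i\mathbb R$ and real $\varphi$. The limit $b\to i\infty$ gives $h=(0,0,\sin\gamma\cot a)$.

Put $Q(u;h)=\prod_{m\in M}q(u+m\gamma;h)$, and call $h$ \emph{admissible} if $Q(0;h)\ne0$. By Lemma \ref{fusion} below, this says exactly that \eqref{H} is defined. For $s=\frac12$ all fields are admissible. We call the lines $\Re a\in\gamma M+\pi\mathbb Z$ \emph{walls}, and the components of their complement \emph{strips}. The strip containing $\pi/2$ is $S_0$. Its width is $\pi-(k-1)\gamma>\gamma$.

Define
\[
w(x)=\frac{\pi\cosh(\pi x/\gamma)}{\gamma^2\sinh^2(\pi x/\gamma)},\qquad
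I(a)=\int_0^\infty w(x)\ln\Big|1+\frac{\sinh^2x}{\sin^2a}\Big|\,dx .
\]
This is a continuous function of $1/\sin^2a\in\mathbb C$, and it is harmonic in $a$ for $\Re a\notin\pi\mathbb Z$. For $0<\Re a<\pi$, an integration by parts and a Fourier transform give
\begin{equation}\label{Ifourier}
I(a)=\Re\int_{-\infty}^\infty\frac{\sinh2x\;dx}{2\gamma\sinh\frac{\pi x}\gamma\,(\sinh^2x+\sin^2a)}
=\Re\int_0^\infty\tanh\frac{\gamma\omega}2\,\frac{\cosh(\frac\pi2-a)\omega}{\sinh\frac{\pi\omega}2}\,d\omega .
\end{equation}
The bulk energy and the contributions to the surface energy are
\begin{gather}
e_0=-2\sin\gamma\sum_{l=1}^kI(l\gamma),\qquad
\epsilon(h)=-\sin\gamma\sum_{m\in M}\big[I(a+m\gamma)+I(b+m\gamma)\big],\label{e0}\\
e_b^0=\sin\gamma\left[\frac\pi\gamma-2\sum_{l=1}^k\cot l\gamma-\int_0^\infty\frac{\sinh\frac{(\pi-2k\gamma)\omega}4}{\cosh\frac{\gamma\omega}2\,\sinh\frac{\pi\omega}4}\,d\omega\right].\label{eb0}
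\end{gather}

\begin{Theorem}
Assume \eqref{range}. For admissible $h_\pm$ put
\[
\cE_N=Ne_0+e_b^0+\epsilon(h_-)+\epsilon(h_+),\qquad D_N=E_N-\cE_N .
\]
\begin{itemize}
\item[(i)] For all real admissible $h_\pm$, $\lim_{N\to\infty}D_N=0$.
\item[(ii)] For complex admissible $h_\pm$, $\liminf D_N\ge0$ uniformly on compact sets. Moreover $D_N\to0$ in $L^1_{\rm loc}$ on the parameter region where $a_\pm$ lie on no wall and $b_\pm\in S_0$. For $s=\frac12$, $D_N\to0$ in $L^1_{\rm loc}(\mathbb C^6)$ as a function of $(h_-,h_+)$.
\item[(iii)] Let $\gamma\le\pi/(k+1)$. Suppose that $h_\pm$ are real with non-zero transverse parts, and that $a_\pm$ lie in the same strip, as they always do for $s=\frac12$. Then $-C/N\le D_N\le C\ln N/N$ for even $N$.
\end{itemize}
\end{Theorem}

Throughout, $C$ and $c$ denote positive constants independent of $N$. In the rest of this section $\gamma<\pi/(k+1)$ and $j\le k+1$. For $k=1$, the identities for the transfer matrix extend to all $\gamma$ by analyticity.

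\paragraph{The boundary matrices.}
We use the following result of Delius and Nepomechie \cite{DN}. For generic parameters, the intertwining relations contained in the reflection equation on $\mathbb C^2\otimes V_j$ determine $K^{(j)}(u;h)$ up to a scalar factor. The solution is scalar at $u=0$, and generically its first row has no zero entry. The next lemma fixes the normalization; see also \cite{BGL}.

\begin{Lemma}\label{Klemma}
$K^{(j)}(u;h)$ is a polynomial in $h$ and a trigonometric polynomial of degree at most $2j$ in $u$. Its upper right and lower left entries are
\begin{equation}\label{corner}
\Big(-\frac{h^x\mp ih^y}{2\sin\gamma}\Big)^j\;\prod_{l=0}^{j-1}\sin(2u+l\gamma).
\end{equation}
It satisfies $K^{(j)}(u;h)^\dagger=K^{(j)}(\bar u;\bar h)$ and $\cC^{-1}K^{(j)}(u;-h)^t\cC=K^{(j)}(u;h)$. For generic $h$, there is no $u$ at which $K^{(j)}(u;h)$ is the zero matrix.
\end{Lemma}

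\begin{proof}
For $j=2$ the denominator of \eqref{fusedK} vanishes when $u_2\in\frac\pi2\mathbb Z$. There $\sR_{12}(2u)\sK_2(u_2)$ annihilates $V_2$, so there is no pole. For $j\ge3$, split off either the first or the last space in \eqref{fusedK}. The $\sR$-matrices that involve this space fuse to a multiple of a single $L$-matrix. By induction, the only possible denominator is $\sin(\gamma-2u)$ in the first case and $\sin((j-1)\gamma-2u)$ in the second. These have no common zero for generic $\gamma$, so there is no denominator. The degree follows from the growth as $u\to\pm i\infty$.

In a corner entry every $\sK_l$ flips its spin, and every $\sR_{il}$ contributes $-\sin(u_i+u_l)$. The product telescopes to \eqref{corner}. In each of the two symmetry relations, both sides solve the same reflection equation and have the same corner entry, so they agree.

Finally, \eqref{corner} vanishes at only finitely many $u$ modulo $2\pi$. At each of these, $K^{(j)}$ is a non-zero polynomial in $h$, because for longitudinal $h$ its first entry is $\prod_i(\cos u_i-h^z\sin u_i/\sin\gamma)$.
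\end{proof}

\paragraph{The transfer matrices.}
To pass from even to odd $N$ we will need an inhomogeneity $y$ at the first site, with $|\Re y|<\gamma$. Put $t_0=1$, $t=t_k$, and
\[
t_j(u)=\tr_0\,K^{(j)}_0(\gamma-u;-h_+)\,T^{(j)}(u)\,R^{(j)}_{01}(u+y)K^{(j)}_0(u;h_-)R^{(j)}_{01}(u-y)\,\hat T^{(j)}(u),
\]
where $T^{(j)}=R^{(j)}_{0N}\cdots R^{(j)}_{02}$ and $\hat T^{(j)}=R^{(j)}_{02}\cdots R^{(j)}_{0N}$. The matrices $t_1(u)$ commute and satisfy $t_1(\gamma-u)=t_1(u)$ \cite{Sk,FNR,CYSW2}.

For $y\neq0$ we define $H_N$ by replacing the left boundary term and the first bond in the bracket of \eqref{H} by
\begin{equation}\label{dressed}
\frac{R_{21}(u+y)K_2(u;h_-)R_{21}(u-y)}{\rho(y)K(0;h_-)} .
\end{equation}
In $\cE_N$ we then replace one term $e_0$ by $e(y)=-\sin\gamma\sum_{l=1}^k[I(l\gamma+y)+I(l\gamma-y)]$. At $y=0$ nothing changes. Define also
\begin{gather*}
g_j(u)=\frac{\sin((j+1)\gamma-2u)\sin((j+1)\gamma+2u)}{\sin(\gamma-2u)\sin(\gamma+2u)},\\
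F(u)=Q(u;h_-)Q(u;h_+)\rho(u+y)\rho(u-y),\qquad \Delta(u)=g_k(u)\rho(u)^{2N-2}F(u).
\end{gather*}

The form of the open-chain fusion hierarchy is known \cite{MN,Zhou}. Its derivations for general spin in \cite{FNR,BGL} rest on conjectured identities, so we include a proof.

\begin{Lemma}\label{fusion}
The matrices $t_j(u)$ commute, $t(\gamma-u)=t(u)$, and
\begin{equation}\label{Tsys}
t(u)t(-u)=\Delta(u)-\frac{\sin^22u}{\sin(\gamma-2u)\sin(\gamma+2u)}\,t_{k-1}(u+\tfrac\gamma2)\,t_{k+1}(u+\tfrac\gamma2).
\end{equation}
Moreover $K(0;h)^4=Q(0;h)^2$. For admissible fields $t(0)$ is a non-zero scalar, and
\begin{equation}\label{tH}
H_N=-\sin\gamma\Big[\frac{t'(0)}{t(0)}+2\sum_{l=2}^{k+1}\cot l\gamma\Big].
\end{equation}
\end{Lemma}

\begin{proof}
Write $t_1(u)=\tr\sK(\gamma-u;-h_+)\mathsf U(u)$ and $\xi(u)=\sin(\gamma-u)\sin(\gamma+u)$. Let $A_j$ be the numerator of \eqref{fusedK}, on the full space $(\mathbb C^2)^{\otimes j}$, with $\sK$ replaced by $\mathsf U$. Let $B_j$ be the same numerator with the spaces in the order $j,\dots,1$, the arguments $\gamma-u_j,\dots,\gamma-u_1$, and the field $-h_+$. Put
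\[
\hat t_j=\frac{\tr_{V_j}B_jA_j}{\prod_{i<l}\xi(u_i+u_l-\gamma)} .
\]
The Yang--Baxter equation gives
\[
t_j=\phi_j\hat t_j,\qquad \phi_j=\prod_{i<l}\frac{\sin(u_i+u_l)\sin(u_i+u_l-2\gamma)}{\sin^2(u_i+u_l-\gamma)} .
\]

The matrix $\sR(\gamma)$ is a multiple of the singlet projector. By the Yang--Baxter and reflection equations, $A_j$ and $B_j$ preserve the kernel of each $\sR_{i,i+1}(\gamma)$. They therefore preserve $V_j\subset V_{j-1}\otimes\mathbb C^2$. We compute the trace of $B_jA_j$ on the larger space and on the quotient, with the normalization of $\hat t_j$.

On the larger space, apply the crossing-unitarity relation
\[
\tr_i\sR_{ij}(2\gamma-v)X_i\sR_{ij}(v)=\xi(v-\gamma)\tr_iX_i
\]
for $i=1,\dots,j-1$, starting from $X=B_{j-1}A_{j-1}$ times the projector onto $V_{j-1}$. The result is $\hat t_{j-1}\,t_1(u_j)$.

Contraction of the last two spaces with the singlet covector $\langle\mathrm s|$ identifies the quotient with $V_{j-2}$. The quantum determinant relations \cite{Sk} are
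\begin{gather*}
\langle\mathrm s|L_1(v+\gamma)L_2(v)=-r_1(v)r_1(-v)\langle\mathrm s|,\\
\langle\mathrm s|\sK_1(v+\gamma)\sR_{12}(2v+\gamma)\sK_2(v)=-\sin(2v+2\gamma)\,q(v;h)\langle\mathrm s| .
\end{gather*}
They show that $A_j$ and $B_j$ act on the quotient as multiples of $A_{j-2}$ and $B_{j-2}$. Each space $i\le j-2$ contributes $\xi(u_i+u_j)\xi(u_i+u_j-\gamma)$, which cancels against the normalization. The trace on the quotient is thus $\delta(u_j)\hat t_{j-2}$, where
\[
\delta(v)=g_1(v)\,q(v;h_-)q(v;h_+)\,[r_1(v)r_1(-v)]^{2N-2}\prod_\pm r_1(v\pm y)r_1(-v\mp y).
\]
Hence
\[
\hat t_j(u_1,\dots,u_j)=\hat t_{j-1}(u_1,\dots,u_{j-1})\,t_1(u_j)-\delta(u_j)\,\hat t_{j-2}(u_1,\dots,u_{j-2}).
\]
So $\hat t_j$ is a tridiagonal determinant in the $t_1(u_i)$. This gives commutativity and, since $\delta$ is even, crossing symmetry. The Desnanot--Jacobi identity gives
\[
\hat t_k(u)\hat t_k(u+\gamma)=\prod_{m\in M}\delta(u+m\gamma)+\hat t_{k-1}(u+\tfrac\gamma2)\,\hat t_{k+1}(u+\tfrac\gamma2).
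\]
Multiply by $\phi_k(u)\phi_k(u+\gamma)$. The first term telescopes to $\Delta(u)$. In the second, the $\phi$ factors cancel except for the pair $(1,k+1)$. This is \eqref{Tsys}.

Next put $\check K_1(u;h)=\tr_0K_0(\gamma-u;-h)\check R_{01}(2u)$. For $N=1$ and $y=u$, by \eqref{Rprop} and Lemma \ref{Klemma}, the identity $t(u)=t(\gamma-u)$ reads
\[
\check K(u;h_+)K(u;h_-)=K(u;h_+)\check K(u;h_-).
\]
Thus $K^{-1}\check K$ is independent of the field and commutes with every $K(u;h)$. It is diagonal by covariance under rotations about the $z$ axis, and hence scalar by the property of the first row. The corner entries give
\[
\check K(u;h)=\chi(u)K(u;h),\qquad \chi(u)=\prod_{l=2}^{k+1}\sin(l\gamma-2u).
\]
Since $\check R(0)$ is scalar, $t(0)=\chi(0)r_k(0)^{2N-3}\rho(y)K(0;h_-)K(0;h_+)$, and differentiation at $u=0$ gives \eqref{tH}. Comparing $t(0)^2$ with $\Delta(0)$ at $h_+=h_-$ gives $K(0;h)^4=Q(0;h)^2$.
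\end{proof}

\section{The surface energy for $h_+=-\bar h_-$}

In this section and the next, $\gamma\le\pi/(k+1)$. We argue for $\gamma<\pi/(k+1)$. The inequalities in Propositions \ref{lower} and \ref{upper} then extend to the endpoint by continuity in $\gamma$ at fixed $N$.

Every eigenvalue $E$ of $H_N$ comes, through \eqref{tH}, from a joint eigenvalue $\Lambda(u)$ of the family $t(u)$. By crossing symmetry, $\Lambda$ on $0\le\Re u\le\gamma$ is a holomorphic function of $\zeta=\sin(\pi u/\gamma)$ on the right half-plane. It has polynomial growth and finitely many zeros $\zeta_\nu$ in the open half-plane. For $\zeta>0$ the Poisson--Jensen formula reads
\begin{equation}\label{PJ}
\ln|\Lambda|=\frac1\pi\int_0^\infty\frac{\zeta\,\ln|\Lambda(ix)\Lambda(-ix)|}{\zeta^2+\sinh^2(\pi x/\gamma)}\;d\sinh\frac{\pi x}\gamma-\sum_\nu\ln\Big|\frac{\zeta+\bar\zeta_\nu}{\zeta-\zeta_\nu}\Big| .
\end{equation}
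Its derivative at $u=0$ is
\[
\Re\frac{\Lambda'(0)}{\Lambda(0)}=\int_0^\infty w(x)\ln\Big|\frac{\Lambda(ix)\Lambda(-ix)}{\Delta(0)}\Big|dx-\frac{2\pi}\gamma\sum_\nu\Re\frac1{\zeta_\nu}.
\]
We compare this with $\int w\ln|\Delta(ix)/\Delta(0)|\,dx$. Each factor $\sin(a-u)\sin(a+u)$ of $\Delta$ contributes $I(a)$, which produces \eqref{e0}. For $0<\alpha<\pi$, a factor $\sin(\alpha-2u)\sin(\alpha+2u)$ contributes
\begin{equation}\label{gint}
I\Big(\frac\alpha2\Big)+I\Big(\frac{\pi-\alpha}2\Big)=\int_0^\infty\frac{\sinh\frac{(\pi+2\gamma-2\alpha)\omega}4}{\cosh\frac{\gamma\omega}2\,\sinh\frac{\pi\omega}4}\,d\omega-2\cot\alpha .
\end{equation}
Here we used \eqref{Ifourier} and $2\cot\alpha=\int_0^\infty\sinh\frac{(\pi-2\alpha)\omega}4/\sinh\frac{\pi\omega}4\,d\omega$. The values $\alpha=(k+1)\gamma$ and $\alpha=\gamma$, together with the constant in \eqref{tH}, produce \eqref{eb0}. We obtain the exact identity
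\begin{equation}\label{exact}
\frac{\Re E-\cE_N}{\sin\gamma}=-\int_0^\infty w(x)\ln\Big|\frac{\Lambda(ix)\Lambda(-ix)}{\Delta(ix)}\Big|\,dx+\frac{2\pi}\gamma\sum_\nu\Re\frac1{\zeta_\nu}.
\end{equation}
Every zero raises the energy. A lower bound on $E_N$ therefore needs only an estimate of the last term of \eqref{Tsys}.

\begin{Proposition}\label{lower}
Let $\tau=\tanh(\pi x/2\gamma)$ and $N\ge2$. On any compact set of admissible parameters,
\begin{equation}\label{lowerb}
D_N\ge-\sin\gamma\int_0^\infty w(x)\ln\Big(1+\frac{Ce^{12kx}\tau^{2N-2}}{|F(ix)|}\Big)dx .
\end{equation}
The right side tends to zero uniformly. It is $O(1/N)$, locally uniformly, where $a_\pm,b_\pm$ are finite and lie on no wall.
\end{Proposition}

\begin{proof}
On two separate copies of the chain, consider
\[
Y(u)=\rho(u)^{1-N}\;T^{(k-1)}(u+\tfrac\gamma2)\otimes T^{(k+1)}(u+\tfrac\gamma2),\qquad|\Re u|\le\tfrac\gamma2 .
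\]
This function is holomorphic and bounded. It has a zero of order at least $N-1$ at $u=0$, because $R^{(k+1)}(\gamma/2)=0$. By \eqref{Rprop}, $T^{(j)}(ix)$ is $|r_j(ix)|^{N-1}$ times a unitary matrix. Likewise $T^{(j)}(\gamma+ix)$ is the same number times the partial transpose of a unitary matrix, and that transpose has norm at most $j+1$. Since
\[
|r_{k-1}(ix)r_{k+1}(ix)|=|\rho(\pm\tfrac\gamma2+ix)|,
\]
we have $\|Y\|\le k(k+2)$ on both boundary lines. There $|\tan(\pi u/2\gamma)|=1$, so the maximum principle gives
\[
\|Y(u)\|\le k(k+2)\,|\tan(\pi u/2\gamma)|^{N-1}.
\]
The same estimate holds with $\hat T$ in place of $T$.

In $t_{k-1}t_{k+1}$ the $K$-matrices have total degree at most $8k$, and the matrices of the first site have total degree $4k$. At $u=ix$ the coefficient of this product in \eqref{Tsys} lies between $0$ and $g_k(ix)$. Hence, for $x\ge0$,
\begin{equation}\label{norm}
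\|t(ix)t(-ix)-\Delta(ix)\|\le C\,g_k(ix)\,\rho(ix)^{2N-2}e^{12kx}\tau^{2N-2}.
\end{equation}
With \eqref{exact} this proves \eqref{lowerb}.

The constant $C$ stays bounded as $\gamma\uparrow\pi/(k+1)$, although the basis of $V_{k+1}$ degenerates. For $R^{(k+1)}$ this follows from unitarity. For $K^{(k+1)}$ at real $u$ and $h$, we have $|K_{\alpha\beta}|^2=K_{\alpha\beta}K_{\beta\alpha}$, which is unchanged when the basis vectors are rescaled. So its polynomial coefficients stay bounded.

The integral in \eqref{lowerb} is continuous in the parameters and decreases to zero with $N$. Dini's theorem makes the convergence uniform. If $a_\pm,b_\pm$ are finite and off the walls, then $|F(ix)|\ge c\,e^{12kx}$. Since $w\,dx=(1+\tau^{-2})\,d\tau/2\gamma$, the integral is then $O(1/N)$.
\end{proof}

For the opposite inequality we use reflection positivity \cite{FILS}, in the form where a state of the chain is viewed as a matrix acting on one half of it \cite{KLS}.

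\begin{Proposition}\label{upper}
If $N$ is even, $y=0$ and $h_+=-\bar h_-$, then $D_N\le0$.
\end{Proposition}

\begin{proof}
By continuity we may take $h_-$ generic. Put $n=N/2$ and $u^*=\gamma-\bar u$, and let
\[
U^{(j)}(u)=R^{(j)}_{0n}(u)\cdots R^{(j)}_{01}(u)\,K^{(j)}_0(u;h_-)\,R^{(j)}_{01}(u)\cdots R^{(j)}_{0n}(u).
\]
Its entries $U^{(j)}_{\alpha\beta}$ act on the left half of the chain. By Lemma \ref{Klemma}, $K^{(j)}(\gamma-u;-h_+)=K^{(j)}(u^*;h_-)^\dagger$. Reflect the right half and apply the crossing relation \eqref{Rprop} at each of its sites. After conjugation by the matrices $\cC$, the transfer matrix becomes $\sum U^{(j)}_{\alpha\beta}(u)\otimes\overline{U^{(j)}_{\alpha\beta}(u^*)}$. It thus acts on matrices $X$ by
\begin{equation}\label{CP}
t_j(u)X=\sum_{\alpha,\beta}U^{(j)}_{\alpha\beta}(u)\,X\,U^{(j)}_{\alpha\beta}(u^*)^\dagger .
\end{equation}

On the line $\Re u=\gamma/2$ we have $u^*=u$, so these maps preserve the cone of positive semidefinite matrices. Commuting maps with this property have a common eigenvector $X\ne0$ in the cone. To see this, apply the Perron--Frobenius theorem to one map, intersect the cone with the eigenspace, and repeat. By analyticity $X$ is an eigenvector for all $u$. Let $\Lambda(u)$ be its eigenvalue for $t(u)$.

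The eigenvalues of $t_{k\pm1}(\gamma/2+ix)$ on $X$ are non-negative. Also $\Delta(ix)\ge0$, because $Q(ix;h_+)=\overline{Q(ix;h_-)}$. So \eqref{Tsys} gives
\begin{equation}\label{pos}
\Lambda(ix)\Lambda(-ix)\ge\Delta(ix)\ge0 .
\end{equation}

It remains to show that $\Lambda(u)\ne0$ for $0<\Re u<\gamma$. Put $G(u,v)=U_1(u)\check R_{12}(u+v)U_1(v)$, where $1,2$ now label two auxiliary spaces. The reflection equation says that
\[
G(u^*,u)=W\,G(u,u^*)\,W^{-1},\qquad W=\check R(2\Re u-\gamma).
\]
For real $v$ with $|v|<\gamma$, the matrix $\check R(v)$ is Hermitian and invertible, and $\check R(0)>0$. Hence $W$ is positive definite. By \eqref{Rprop},
\[
R(v)^{t_1}R(2\gamma-v)^{t_1}=\rho(v-\gamma),
\]
and at $v=u+u^*$ the right side is $\rho(2i\Im u)>0$. Insert this relation into the composition of two maps \eqref{CP}. With $\tilde G=W^{1/2}G(u,u^*)W^{-1/2}$ we get
\[
\rho(2i\Im u)\,\Lambda(u)\Lambda(u^*)X=\tr_{12}\big[G(u,u^*)\,X\,G(u^*,u)^\dagger\big]=\tr_{12}\big[\tilde GX\tilde G^\dagger\big].
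\]
If $\Lambda(u)=0$, it follows that $G(u,u^*)X^{1/2}=0$. Since $R(u+u^*)^{t_1}$ is invertible, this means that $U_{\alpha\beta}(u)U_{\alpha'\beta'}(u^*)X^{1/2}=0$ for all indices.

This is impossible, because the entries of $U(u)$, and likewise those of $U(u^*)$, have no common null vector. Indeed, let $\psi$ be one. The product $R_{0n}\cdots R_{01}$ is invertible, and $K(u;h_-)$ has a non-zero row $\ell$ by Lemma \ref{Klemma}. Thus $(R_{01}\cdots R_{0n})^{t_0}(\ell\otimes\psi)=0$. This partial transpose is invertible by \eqref{Rprop}, so $\psi=0$.

The sum in \eqref{exact} is therefore empty, and \eqref{pos} gives $\Re E\le\cE_N$.
\end{proof}

Together, the two propositions give $D_N\to0$ along even $N$ at every admissible point with $h_+=-\bar h_-$, whether or not $H_N$ is Hermitian.

\section{The surface energy for generic boundary fields}

Since $-E_N$ is the logarithm of the spectral radius of $e^{-H_N}$, it is plurisubharmonic in any parameters on which $H_N$ depends holomorphically \cite{Ves}. As long as each of $a_\pm,b_\pm$ stays in one strip, $\cE_N$ is pluriharmonic, and so $D_N$ is plurisuperharmonic.

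We use the following compactness theorem \cite[Section 3.2]{Hor}. A sequence of superharmonic functions on a domain that is locally uniformly bounded below either tends locally uniformly to $+\infty$, or has a subsequence converging in $L^1_{\rm loc}$ to a superharmonic function.

\begin{Lemma}\label{spread}
Let $\Omega$ be a parameter domain on which $\cE_N$ is pluriharmonic, and let $N\to\infty$ along any sequence.
\begin{itemize}
\item[(a)] If $D_N\to0$ at one point of $\Omega$, then $D_N\to0$ in $L^1_{\rm loc}(\Omega)$.
\item[(b)] If $D_N\to0$ in $L^1_{\rm loc}(\Omega)$, then $D_N\to0$ at every admissible Hermitian point that is a limit of points of $\Omega$. Limits in which parameters tend to $i\infty$ are allowed, provided that the boundary terms of $H_N$ and $\cE_N$ converge.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Any subsequential limit $D$ is non-negative by Proposition \ref{lower}. Its mean over a small ball around the given point is at most $\lim D_N=0$. The minimum principle gives $D\equiv0$.

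(b) If $H_N(p)$ is Hermitian, an eigenvector of $H_N(p')$ is a trial state for it. Hence
\begin{equation}\label{trial}
D_N(p)\le D_N(p')+\|H_N(p)-H_N(p')\|+|\cE_N(p)-\cE_N(p')| .
\end{equation}
The last two terms involve only the ends of the chain, so they are small uniformly in $N$ when $p'$ is near $p$. Average over a small open set of such $p'\in\Omega$. This gives $\limsup D_N(p)\le0$, and Proposition \ref{lower} gives the other inequality.
\end{proof}

\paragraph{Longitudinal fields.}
Let $h_\pm=(0,0,\sin\gamma\cot\alpha_\pm)$ be real and admissible, and let $S_\pm$ be the strip containing $\alpha_\pm$. Take the domain
\[
\Omega:\qquad a_-,a_+\in S_-,\qquad b_-,b_+\in S_+,\qquad\varphi_\pm\in\mathbb C,\qquad|\Re y|<\gamma .
\]
It contains the points with $(a_+,b_+,\varphi_+)=(\bar a_-,\bar b_-,\bar\varphi_-+\pi)$ and $y=0$, at which $h_+=-\bar h_-$. By Section 3 and Lemma \ref{spread}(a), $D_N\to0$ in $L^1_{\rm loc}(\Omega)$ along even $N$.

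Set $a_-=\alpha_-$ and $b_+=\alpha_+$, and let $b_-,a_+\to i\infty$. The limit is the given pair of fields. At $y=0$, Lemma \ref{spread}(b) proves (i) for these fields and even $N$.

Next let $y\to i\infty$. The matrices $R(u\pm y)/r_k(\pm y)$ tend to mutually inverse diagonal matrices. Since $K$ is now diagonal, \eqref{dressed} tends to $K_2(u;h_-)/K(0;h_-)$. The first site decouples, so $H_N\to1\otimes H_{N-1}$, and $e(y)\to0$. Lemma \ref{spread}(b) therefore proves (i) for odd lengths as well.

\paragraph{Transverse fields.}
When the two ends lie in different strips, their own domain contains no mirror-symmetric point. We enter it from its longitudinal limit.

\begin{Lemma}\label{ray}
Suppose that $D_N\to0$ for two real admissible fields, one of which is $(0,0,\sin\gamma\cot a)$. Then $D_N\to0$ also when this field is replaced by \eqref{param}, with the same $a$, any $b\in\frac\pi2+i\mathbb R$ and any real $\varphi$.
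\end{Lemma}

\begin{proof}
Vary only $b=b_1+ib_2$. The Hamiltonian is holomorphic in $z=e^{ib}$ near $z=0$. So for large $b_2$, the mean of $E_N$ over $b_1\in[0,2\pi]$ is at most its value at $z=0$.

The mean of $\ln|1+\sinh^2x/\sin^2b|=\ln|\sin(b+ix)\sin(b-ix)/\sin^2b|$ over $b_1$ is $2\max(x-b_2,0)$. The mean of $I(b+m\gamma)$ is therefore $O(e^{-\pi b_2/\gamma})$, and
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}D_N(b_1+ib_2)\,db_1\le D_N|_{z=0}+Ce^{-\pi b_2/\gamma}.
\end{equation}

Let $D\ge0$ be a subsequential limit of $D_N$ on $S_0$. By \eqref{mean} and Proposition \ref{lower}, the limit $+\infty$ is excluded, and the integral of $D$ over $S_0\cap\{B<b_2<B+1\}$ is $O(e^{-\pi B/\gamma})$.

Since $S_0$ is wider than $\gamma$, we can choose $\mu<\pi/\gamma$ such that the closed half-strip $|b_1-\frac\pi2|\le\frac\pi{2\mu}$, $b_2\ge0$, lies in $S_0$. If $D\not\equiv0$, then $D\ge c$ on the base of this half-strip. The minimum principle then gives $D\ge c\,e^{-\mu b_2}\cos\mu(b_1-\frac\pi2)$ throughout it, which contradicts the faster decay found above. Thus $D\equiv0$, and Lemma \ref{spread}(b) applies.
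\end{proof}

Applying Lemma \ref{ray} at one end and then at the other proves (i).

\paragraph{Complex fields.}
The first claim of (ii) is Proposition \ref{lower}. Each component of the region in (ii) contains real fields, so the second claim follows from (i) and Lemma \ref{spread}(a).

For $s=\frac12$ this region covers all fields except those for which $1/\sin^2a$ or $1/\sin^2b$ lies in $(-\infty,0]$ at one of the ends. These form a null set. The functions $E_N-Ne_0$ are plurisuperharmonic on $\mathbb C^6$ and locally uniformly bounded below. Every subsequential limit equals $e_b^0+\epsilon(h_-)+\epsilon(h_+)$ almost everywhere. The compactness theorem gives the third claim.

\paragraph{The rate.}
The lower bound in (iii) is part of Proposition \ref{lower}. For the upper bound, note that the given point $p$ lies in the same product of strips as a mirror-symmetric point $p_0$. On a relatively compact domain containing both, $ND_N+C$ is non-negative and plurisuperharmonic, and it is at most $C$ at $p_0$. It is therefore bounded in $L^1_{\rm loc}$.

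Its mean $m(r)$ over the ball of radius $r$ around $p$ is concave in $\ln r$. For a fixed small $r_0$ we have $m(r_0)\le C$ and $m(2r_0)\ge0$, so $m(1/N)\le C\ln N$. Averaging \eqref{trial} over the ball of radius $1/N$ gives $D_N(p)\le C\ln N/N$. This completes the proof of the Theorem for $\gamma\le\pi/(k+1)$.

\medskip
We add two comments on the formula.

(1) For $s=\frac12$, the functions of \cite{Li} are $I_1(a+\gamma/2)=-\sin\gamma\,I(a)$ and $I_2(\beta)=-\sin\gamma\,I(\frac\pi2+i\beta)$. Their constant term is our $e_b^0+\cos\gamma$, as the shift of the Hamiltonian requires. Part (i) thus contains their formula.

(2) When $a$ crosses the wall $\Re a=0$, the poles $x=\pm ia$ in \eqref{Ifourier} cross the contour. For $-\gamma<\Re a<0$, the harmonic continuation of $I$ from the right is therefore
\begin{equation}\label{cont}
I(a)+\frac{2\pi}\gamma\,\Re\frac1{\sin(\pi a/\gamma)} .
\end{equation}
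So the surface energy has a kink along each wall. For $s\ge1$ the real fields occupy $2s$ strips modulo $\pi$, and continuing the formula from one strip into the next gives a wrong answer.

\section{The spin-$\frac12$ chain for $\gamma>\pi/2$}

Let $k=1$, $y=0$ and $\pi/2<\gamma<\pi$. It suffices to prove two facts: $\liminf D_N\ge0$ locally uniformly in the fields, and $D_N\to0$ at $h_\pm=0$. Lemma \ref{ray}, used twice, then gives $D_N\to0$ at one point of the domain $a_\pm,b_\pm\in S_0$. Every pair of real fields is a limit of points of this domain, so (i) and (ii) follow from Lemma \ref{spread} as before.

\paragraph{The lower bound.}
Conjugation by $\sigma^z$ in one factor turns $\check R(u)$ into the matrix $\check R(-u)$ of anisotropy $\pi-\gamma$. Consequently $t(u)$ is unitarily equivalent to $-t(-u)$ at anisotropy $\pi-\gamma$, with the signs of some field components reversed. This leaves $\Delta$ unchanged. So \eqref{norm} holds with $\tau=\tanh\frac{\pi x}{2(\pi-\gamma)}$.

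The factor $g_1$ now contributes $I(\frac\pi2-\gamma)$, whose argument has crossed a wall, while \eqref{eb0} is analytic in $\gamma$. By \eqref{cont}, identity \eqref{exact} becomes
\begin{equation}\label{exact2}
\frac{\Re E-\cE_N}{\sin\gamma}=-\int_0^\infty wf\,dx+\frac{2\pi}\gamma\Big(\sum_\nu\Re\frac1{\zeta_\nu}-\frac1{\zeta_*}\Big).
\end{equation}
Here $f(x)=\ln|\Lambda(ix)\Lambda(-ix)/\Delta(ix)|$, and $\zeta_*=\sin(\pi^2/2\gamma)$ corresponds to $u=\pi/2$.

Take a bounded sequence of fields, and eigenvalues with $\Re E\le\cE_N$. By \eqref{norm}, $\int w\max(f,0)\,dx\to0$. Then \eqref{exact2} shows that $\int w|f|\,dx$ and $\sum\Re\zeta_\nu^{-1}$ are bounded. We claim that some zero $\zeta_\nu$ tends to $\zeta_*$.

We have $\sK(\frac\pi2)\propto\sigma^z$ and $\sR(\frac\pi2)\sigma_0^z\sR(\frac\pi2)=\cos^2\gamma\,\sigma_0^z$. Hence $|\Lambda(\frac\pi2)|\le C|\cos\gamma|^{2N}$, and the left side of \eqref{PJ} at $\zeta_*$ tends to $-\infty$. The integral in \eqref{PJ} stays bounded below. Indeed, its kernel is at most $Cw$, which controls $f$. The contribution of $\rho^{2N}$ is non-negative, by the maximum principle for $\sin u$ at $u=\pi/2$, since $|\sin u|^2\le\rho(i\Im u)$ on $\Re u=0$ and on $\Re u=\gamma$.

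So the sum in \eqref{PJ} diverges. Each of its terms is at most $2\zeta_*\Re\zeta_\nu/|\zeta_\nu-\zeta_*|^2$. The zeros outside any fixed neighbourhood of $\zeta_*$ thus contribute at most $C\sum\Re\zeta_\nu^{-1}$, which is bounded. This proves the claim, and \eqref{exact2} gives $\liminf(\Re E-\cE_N)\ge0$.

\paragraph{Free ends.}
We need only one eigenvalue equal to $\cE_N+o(1)$. We construct it by the convexity argument of Yang and Yang \cite{YY}. Put $n=\lfloor N/2\rfloor$ and
\[
\theta_\alpha(\lambda)=2\arctan(\cot\alpha\tanh\lambda),\qquad\kappa_\alpha=\frac{\theta_\alpha'}{2\pi},\qquad\hat\kappa_\alpha(\omega)=\frac{\sinh(\frac\pi2-\alpha)\omega}{\sinh\frac{\pi\omega}2}.
\]
The Bethe equations for $j=1,\dots,n$ and the energy are \cite{ABBBQ}
\begin{gather*}
2N\theta_{\gamma/2}(\lambda_j)+2\theta_{(\pi-\gamma)/2}(\lambda_j)-\sum_{l\ne j}\big[\theta_\gamma(\lambda_j-\lambda_l)+\theta_\gamma(\lambda_j+\lambda_l)\big]=2\pi j,\\
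E=2(N-1)\cos\gamma-4\pi\sin\gamma\sum_{j=1}^n\kappa_{\gamma/2}(\lambda_j).
\end{gather*}
For $\gamma\ge\pi/2$ we have $\kappa_\gamma\le0$. The equations then describe the critical points of a function on $\mathbb R^n$ with positive definite Hessian. If $\mu_1\le\dots\le\mu_n$ are the ordered $|\lambda_j|$, this function is at least $2(\pi-\gamma)\sum_j(N+1-2j)\mu_j$ minus a constant. Hence there is a unique real solution, and it is analytic in $\gamma$.

At $\gamma=\pi/2$ the Bethe vector is a non-zero Slater determinant. So $\det(H_N-E)=0$ near $\pi/2$, and by analyticity on all of $[\pi/2,\pi)$.

The counting function
\[
Z(\lambda)=(2N+1)\theta_{\gamma/2}(\lambda)+\theta_{(\pi-\gamma)/2}(\lambda)-\sum_{l=1}^n\big[\theta_\gamma(\lambda-\lambda_l)+\theta_\gamma(\lambda+\lambda_l)\big]
\]
is odd and strictly increasing. Since $\theta_\gamma(2\lambda)=\theta_{\gamma/2}(\lambda)-\theta_{(\pi-\gamma)/2}(\lambda)$, it satisfies $Z(\lambda_j)=2\pi j$. Also $Z(\infty)<2\pi(n+1)$. Let $\nu$ be the counting measure of $\{0,\pm\lambda_j\}$, and let $\psi=\frac12-\{Z/2\pi\}$, where the braces denote the fractional part. Then, exactly,
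\[
\nu=\frac{Z'}{2\pi}+\psi',\qquad\frac{Z'}{2\pi}=d_N-\kappa_\gamma*\nu,\qquad d_N=(2N+1)\kappa_{\gamma/2}+\kappa_{(\pi-\gamma)/2}+\kappa_\gamma .
\]
Since $1+\hat\kappa_\gamma>0$, the operator $1+\kappa_\gamma*$ is invertible on bounded functions. It maps $\varrho(\lambda)=1/(2\gamma\cosh\frac{\pi\lambda}\gamma)$ to $\kappa_{\gamma/2}$. It follows that $Z'=4\pi N\varrho+O(1)$ and $Z''=O(N)$, and that
\[
\int\kappa_{\gamma/2}\,d\nu=\int\varrho\,d_N\,d\lambda-\int\varrho'\psi\,d\lambda .
\]
The last integral tends to zero. On any compact interval it is $O(1/N)$ by an integration by parts, and its tails are uniformly small because $|\psi|\le\frac12$.

By Parseval's identity and \eqref{Ifourier},
\[
2\pi\!\int\!\varrho\,\kappa_{\gamma/2}=\cot\gamma+I(\gamma),\qquad
2\pi\!\int\!\varrho\,\kappa_{(\pi-\gamma)/2}=I(\tfrac\pi2),\qquad
2\pi\!\int\!\varrho\,\kappa_\gamma=2\pi\kappa_{\gamma/2}(0)-\frac\pi\gamma .
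\]
Finally, $2\pi\int\varrho\,(\kappa_{\gamma/2}-\kappa_{(\pi-\gamma)/2})$ is the integral in \eqref{eb0}. Therefore
\[
E=Ne_0+e_b^0-2\sin\gamma\,I(\tfrac\pi2)+o(1)=\cE_N+o(1),
\]
and the Theorem is proved.

\section{Concluding remarks}

The surface energy of the open spin-$s$ XXZ chain in the range \eqref{range} is $e_b^0+\epsilon(h_-)+\epsilon(h_+)$. For real fields it depends neither on the parity of $N$ nor on the azimuthal angles. Complex fields are needed even in the proof of the Hermitian statement, since they connect different boundary conditions to a common reflection positive point.

Several questions are not settled here. We have not computed the coefficient of the $1/N$ term, and we make no claim about the $O(N^{-2})$ accuracy proposed in \cite{Li}. For $s\ge1$, the range $\pi/(2s+1)<\gamma<\pi/2s$ is not covered, because the matrix $W$ of Proposition \ref{upper} is no longer always positive. For general complex fields we have proved convergence in $L^1_{\rm loc}$ rather than at every point, and for $s\ge1$ part (ii) requires one parameter at each end to lie in $S_0$.

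\end{document}
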